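\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dex}{\mathscr{D}_{\mu,\mathrm{ex}}}
\newcommand{\symp}{\nabla^\perp}
\newcommand{\A}{\mathfrak{A}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A Sharp Fredholm Criterion for Generalized SQG]{A Sharp Fredholm Criterion for the Generalized Surface Quasi-Geostrophic Equations}
\author{Claude}
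\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all points at which the Riemannian exponential maps of the generalized SQG equations are Fredholm, on every closed surface and for every Sobolev index $s>2$. Below the SQG endpoint they are Fredholm of index $0$ everywhere. At the endpoint this holds precisely when an explicit integral along particle paths is less than $2\pi$. The same integral gives the exact exponential rate at which conjugate points multiply as the endpoint is approached.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The surface quasi-geostrophic (SQG) equation was proposed by Constantin, Majda and Tabak \cite{CMT} as a two-dimensional model for singularity formation in the 3D Euler equations. It is the case $\beta=1$ of the family
\begin{equation}\label{gsqg}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\symp(-\Delta)^{\frac\beta2-1}\theta,\qquad 0\le\beta\le1,
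\end{equation}
whose other endpoint is the 2D Euler equation, cf.\ \cite{CCW}.

In Arnold's approach \cite{Arnold}, fluid motions are geodesics on a group of diffeomorphisms. The resulting exponential map is Fredholm for ideal fluids in two dimensions, but in general not in three \cite{EMP,MP,Shn}. Washabaugh \cite{Wash} placed SQG in this framework and found that Fredholmness fails along a rotation of the round sphere. Misio{\l}ek and Vu \cite{MV} extended the framework to all of \eqref{gsqg}.

Bauer, Heslin, Misio{\l}ek and Preston \cite[Theorem 3.2]{BHMP} then proved that the exponential map on $H^s$ diffeomorphisms is Fredholm of index $0$ when $\beta<1$ and $s>3$. They also bounded the number of conjugate points on a geodesic segment by a quantity of the form $C^{1/(1-\beta)}$. More recently, Benn, Heslin, Lichtenfelz and Misio{\l}ek \cite{BHLM} studied the coadjoint operator whose compactness underlies these results, and showed that its failure to be compact at $\beta=1$ is essential. These works do not decide at which velocities the SQG exponential map is Fredholm. The corresponding question for 3D fluids is Problem 18 of \cite{KMS}.

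In this paper we settle the Fredholm question for the whole family and for all $s>2$, the full range in which the configuration space is defined. For $\beta<1$ the exponential map is Fredholm of index $0$. For $\beta=1$, let $\gamma(t)=\exp_e(tu_0)$ and set
\begin{equation}\label{Theta}
\Theta(t)=\max_{v\in TM,\ |v|=1}\ \int_0^t\frac{d\theta_0(v)}{|D\gamma(\tau)v|}\,d\tau .
\end{equation}
The integrand is the derivative of $\theta(\tau)$ in a unit direction carried by the flow. We prove that
\[
d\exp_e(tu_0)\ \text{is Fredholm}\quad\Longleftrightarrow\quad\Theta(t)<2\pi
\]
(Theorem \ref{main}). The threshold is crossed on every closed surface. Indeed, for $s>3$ it is crossed by every nonzero solution that stays bounded in $H^s$ (Theorem \ref{breakdown}). We also show that, for smooth $u_0$, the number $N_\beta$ of conjugate points up to time $T$ satisfies
\[
\lim_{\beta\uparrow1}\,(1+N_\beta)^{1-\beta}=\max\big\{1,\ (\Theta(T)/2\pi)^2\big\}
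\]
(Theorem \ref{counting}). We have not been able to decide whether \emph{every} nonzero SQG solution crosses the threshold during its lifespan.

Our method is to place the differential of the exponential map in the $C^*$-algebra generated by pseudodifferential operators of order zero, and to compute its symbol. This algebra is norm closed, so a computation for smooth data extends to rough data with no further estimates. There are several antecedents. Shnirelman \cite{Shn} and Li \cite{Li} analyzed the 2D Euler exponential map by paradifferential methods. Preston \cite{P06,P08} obtained conjugate points of 3D fluids from an ordinary differential equation along a particle path, and the equation satisfied by our symbol is the SQG counterpart of his. A similar local criterion for a one-dimensional model appears in \cite{BKP}.

\section{Preliminaries}

\subsection{Configuration Spaces}
Let $M$ be a closed, connected, oriented Riemannian surface with area form $\mu$, isometrically embedded in some $\R^N$. We write $\symp$ for the gradient rotated by $\pi/2$, so that $\curl\symp=\Delta$. Put $\Lambda=(-\Delta)^{1/2}$. The space $H^r_0$ of mean-zero Sobolev functions has the norm $\norm{f}_r=\norm{\Lambda^rf}_{L^2}$, and $\ip{\cdot,\cdot}$ is the $L^2$ pairing. Let $\Pi_\lambda$ be the spectral projection of $\Lambda$ onto $[0,\lambda]$. By Weyl's law, $\rank\Pi_\lambda$ is asymptotic to a positive multiple of $\lambda^2$.

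Throughout, $s>2$. We use the following standard facts, cf.\ \cite{EM,RS,MP}. The group $\Dex^s$ of exact area-preserving $H^s$ diffeomorphisms is a smooth submanifold of $H^s(M,\R^N)$ on which right translations are smooth, and
\[
T_\gamma\Dex^s=\{(\symp\psi)\circ\gamma:\ \psi\in H_0^{s+1}\}.
\]
The operator $R_\gamma f=f\circ\gamma$ is unitary on $L^2_0$ and is an isomorphism of $H^r_0$ for $0\le r\le s$. Multiplication $H^{s-1}\times H^r\to H^r$ is bounded for $0\le r\le s-1$. Interpolation between $r=0$ and $r=1$ gives
\begin{equation}\label{lip}
\norm{f\circ\gamma}_r\le\operatorname{Lip}(\gamma)^r\norm{f}_r,\qquad0\le r\le1 .
\end{equation}

\subsection{Right-Invariant Metrics and the Jacobi Equation}
Put $\alpha=2-\beta$. We give $\Dex^s$ the right-invariant metric for which $u=\symp\psi$ has squared length $\ip{\Lambda^\alpha\psi,\psi}$. Its geodesics from the identity $e$ are the solutions of
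\begin{equation}\label{geodesic}
\dot\gamma=u\circ\gamma,\qquad u=\symp\psi,\qquad \theta=\Lambda^\alpha\psi,\qquad\theta\circ\gamma=\theta_0,
\end{equation}
that is, the flows of solutions of \eqref{gsqg}; see \cite{BHMP,MV}. The condition $u_0\in H^s$ is equivalent to $\theta_0\in H_0^{s-1+\beta}$. We shall use the operators
\[
L_\gamma=R_\gamma\Lambda^2R_\gamma^{-1},\qquad A_\gamma=R_\gamma\Lambda^\alpha R_\gamma^{-1},\qquad X\phi=d\phi(\symp\theta_0).
\]
The last is skew-symmetric, because $\symp\theta_0$ is divergence free.

Consider a smooth family of smooth geodesics in which the initial velocity has variation $\symp\chi$. Write the Jacobi field as
\[
J=D\gamma\,\symp\phi=\symp(\phi\circ\gamma^{-1})\circ\gamma
\]
with $\phi$ of mean zero. Varying the first equation of \eqref{geodesic} gives $\delta\psi\circ\gamma=\dot\phi$. Varying the last gives $\delta\theta\circ\gamma=\Lambda^\alpha\chi-d\theta_0(\symp\phi)=\Lambda^\alpha\chi+X\phi$. Hence
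\begin{equation}\label{jacobi}
A_{\gamma(t)}\dot\phi=X\phi+\Lambda^\alpha\chi,\qquad\phi(0)=0 .
\end{equation}
In the same variables, the index form on fields vanishing at $t=0$ and $t=T$ is
\begin{equation}\label{index}
I_\beta(\phi)=\int_0^T\Big(\norm{\dot\phi\circ\gamma^{-1}}_{\alpha/2}^2-\ip{X\phi,\dot\phi}\Big)\,dt,
\end{equation}
cf.\ \cite{P06} and \cite[Lemma 3.4]{BHMP}.

\subsection{Operators of Order Zero}\label{zero}
We complexify when convenient. This does not affect Fredholm properties or the index of a quadratic form. The operator $\Lambda^r$ is a classical pseudodifferential operator with principal symbol $|\xi|^r$ \cite{Seeley67}.

Let $\A$ be the norm closure of the classical operators of order zero, compressed to $L^2_0$. The principal symbol extends to a surjective $*$-homomorphism
\[
\sigma:\A\to C(S^*M)
\]
whose kernel consists of all compact operators \cite{Seeley65,AS}. Thus $E\in\A$ is Fredholm if $\sigma(E)$ has no zeros. If $\sigma(E)$ has a zero, then neither $E^*E$ nor $EE^*$ is Fredholm, and so $E$ is not even semi-Fredholm.

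We also need the Szeg\H{o} theorem \cite{Gui}, \cite[\S29.1]{Hor}. If $B$ is a self-adjoint classical operator of order zero and $F$ is continuous, then $\operatorname{tr}F(\Pi_\lambda B\Pi_\lambda)/\rank\Pi_\lambda$ converges to the mean of $F(\sigma(B))$ over $S^*M$. Here the trace is taken on the range of $\Pi_\lambda$. In particular, if $\sigma(B)$ is positive somewhere, then $\Pi_\lambda B\Pi_\lambda$ has at least $c\lambda^2$ positive eigenvalues for all large $\lambda$, with $c>0$.

\section{The SQG Family of Equations}

\subsection{The Lagrangian Equation and Well-Posedness}
Regularity of the exponential map for $s>2$ is treated in \cite{MVY} in the flat setting. We need it on an arbitrary surface and with control in $\beta$, so we include a proof. The resolvent expansion below is a special case of the perturbation method of \cite{BBHM}.

\begin{lemma}\label{curl}
The maps $C_\gamma(v\circ\gamma)=(\curl v)\circ\gamma$ define a smooth vector bundle isomorphism $T\Dex^s\to\Dex^s\times H^{s-1}_0$.
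\end{lemma}

\begin{proof}
Each $C_\gamma$ is an isomorphism, since $\curl\symp=\Delta$. If $V=v\circ\gamma$, regarded as a map into $\R^N$, then $\gamma^*v^\flat=\sum_iV_i\,d\gamma_i$. Therefore
\[
(C_\gamma V)\,\mu=\sum_i dV_i\wedge d\gamma_i .
\]
The right side is a bounded bilinear map $H^s\times H^s\to H^{s-1}$.
\end{proof}

\begin{lemma}\label{powers}
The map $\gamma\mapsto B_\gamma=R_\gamma\Lambda^\beta R_\gamma^{-1}$ is smooth from $\Dex^s$ to the bounded operators $H_0^{s-1+\beta}\to H_0^{s-1}$. It is locally bounded and locally Lipschitz, uniformly in $\beta\in[0,1]$.
\end{lemma}

\begin{proof}
We may assume $\beta>0$. Since $B_{\eta\circ\gamma}=R_\gamma B_\eta R_\gamma^{-1}$, it suffices to consider $\eta$ near $e$. We have $L_\eta=-\operatorname{div}(a_\eta\nabla)$, where $a_\eta=(D\eta^\top D\eta)^{-1}\in H^{s-1}$ depends smoothly on $\eta$. Thus $V=L_\eta-\Lambda^2$ is a smooth function of $\eta$ with values in the operators $H_0^{r+1}\to H_0^{r-1}$, and it vanishes at $e$. This holds uniformly for $0\le r\le s-1$. Taking $r=s-2+\beta$ and writing $B_\eta=L_\eta^{-\alpha/2}L_\eta$, we are reduced to studying
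\[
L_\eta^{-\alpha/2}=\frac{\sin(\pi\beta/2)}{\pi}\int_0^\infty\lambda^{\frac\beta2-1}(\lambda+L_\eta)^{-1}\,d\lambda
\]
as an operator $H_0^{s-3+\beta}\to H_0^{s-1}$.

Now take $r=s-2+\beta/2$, and let $\norm V$ be the norm from $H_0^{r+1}$ to $H_0^{r-1}$. The resolvent $G_\lambda=(\lambda+\Lambda^2)^{-1}$ has norm at most $1$ in the opposite direction. If $\norm V<1$, then $(\lambda+L_\eta)^{-1}=\sum_{n\ge0}G_\lambda(-VG_\lambda)^n$, and for $n\ge1$
\[
|\ip{G_\lambda(VG_\lambda)^nf,h}|\le\norm V^n\,\norm{G_\lambda f}_{r+1}\,\norm{G_\lambda h}_{1-r}.
\]
The spectral theorem and Euler's beta integral give, for every real $q$,
\[
\frac{\sin(\pi\beta/2)}{\pi}\int_0^\infty\lambda^{\frac\beta2-1}\norm{G_\lambda f}_q^2\,d\lambda=\frac\alpha2\,\norm f_{q-2+\beta/2}^2 .
\]
By Cauchy--Schwarz, the $n$th term in the expansion of $\ip{L_\eta^{-\alpha/2}f,h}$ is at most $\norm V^n\norm f_{s-3+\beta}\norm h_{1-s}$. The same estimate applies to the associated $n$-linear map. So $L_\eta^{-\alpha/2}$ is a power series in $V$, convergent in operator norm for $\norm V<1$, with bounds independent of $\beta$.
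\end{proof}

\begin{proposition}\label{smooth}
For $s>2$ and $0\le\beta\le1$, the map $\exp_e$ is smooth on its maximal domain, which is an open star-shaped neighborhood of $0$ in $T_e\Dex^s$. If $u_0$ is smooth, then $\gamma(t,x)$ is smooth for as long as it exists in $\Dex^s$.
\end{proposition}

\begin{proof}
Since $\curl u=-\Lambda^\beta\theta$, the system \eqref{geodesic} is equivalent to
\begin{equation}\label{ode}
\dot\gamma=-C_\gamma^{-1}B_\gamma\theta_0 .
\end{equation}
By the two lemmas, this is a smooth ordinary differential equation on $\Dex^s$ which depends linearly on the parameter $\theta_0\in H_0^{s-1+\beta}$. The first assertion follows.

For the second we use the equivariance argument of \cite{EM}. Given $x\in M$, compose two smooth Hamiltonian flows to obtain a family $\eta_\epsilon$, $\epsilon\in\R^2$, for which $\epsilon\mapsto\eta_\epsilon(x)$ is a chart near $x$. The curve $\gamma(t)\circ\eta_\epsilon$ solves \eqref{ode} with initial point $\eta_\epsilon$ and parameter $\theta_0\circ\eta_\epsilon$. It is therefore a smooth function of $(t,\epsilon)$ with values in $H^s$. Evaluating at $x$ completes the proof.
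\end{proof}

\subsection{Fredholm Properties of the Exponential Maps}
We can now state the main result.

\begin{theorem}\label{main}
Let $s>2$, and let $\gamma(\tau)=\exp_e(\tau u_0)$ be a geodesic in $\Dex^s$ defined on $[0,t]$.
\begin{enumerate}
\item If $0\le\beta<1$, then $d\exp_e(tu_0)$ is Fredholm of index $0$.
\item If $\beta=1$ and $\Theta(t)<2\pi$, then $d\exp_e(tu_0)$ is Fredholm of index $0$.
\item If $\beta=1$ and $\Theta(t)\ge2\pi$, then $d\exp_e(tu_0)$ is not semi-Fredholm. In particular, it is not surjective.
\end{enumerate}
\end{theorem}

Part (1) is due to \cite{EMP} for $\beta=0$ and to \cite{BHMP} for $s>3$. All three parts will follow from one formula.

Left translation loses a derivative, so we use Lemma \ref{curl} instead to identify the tangent spaces. Define an operator on $L^2_0$ by
\[
E(u_0)=\Lambda^{s-1}\,C_{\exp_e(u_0)}\;d\exp_e(u_0)\;\curl^{-1}\Lambda^{1-s}.
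\]
It differs from $d\exp_e(u_0)$ by isomorphisms, it is norm continuous in $u_0\in H^s$, and $E(0)$ is the identity. For $(x,\xi)\in S^*M$ put
\[
\xi_t=(D\gamma(t,x)^\top)^{-1}\xi,\qquad\rho_t=\int_0^t|\xi_\tau|^{-\alpha}\,d\tau .
\]
When $\beta=1$ we have $\theta_0\in C^1$, and we also put
\[
b=\xi(\symp\theta_0(x)),\qquad\varphi_t=b\,\rho_t .
\]

\begin{proposition}\label{symbol}
For $t>0$ the operator $E(tu_0)$ belongs to $\A$, and
\[
\sigma\big(E(tu_0)\big)=\frac{|\xi_t|^2\rho_t}{t}\times
\begin{cases}1,&0\le\beta<1,\\[2pt] \dfrac{e^{i\varphi_t}-1}{i\varphi_t},&\beta=1,\end{cases}
\]
where the last quotient equals $1$ when $\varphi_t=0$.
\end{proposition}

\begin{proof}
Suppose first that $u_0$ is smooth. Then $\gamma$ is smooth, and Proposition \ref{smooth}, applied with every Sobolev index, justifies \eqref{jacobi} for smooth $\chi$. The operators $A_{\gamma(t)}^{-1}$ and $L_{\gamma(t)}$ are classical and depend smoothly on $t$. Their principal symbols are $|\xi_t|^{-\alpha}$ and $|\xi_t|^2$.

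Write the solution of \eqref{jacobi} as $\phi(t)=\Lambda^{-s-1}S(t)\Lambda^{s+1}\chi$. Then $S(0)=0$ and
\[
\dot S=\big(\Lambda^{s+1}A_\gamma^{-1}X\Lambda^{-s-1}\big)S+\Lambda^{s+1}A_\gamma^{-1}\Lambda^{\alpha-s-1}.
\]
Both coefficients are continuous curves in $\A$, so $S(t)\in\A$ by Picard iteration. The first coefficient has order $\beta-1$. It is compact if $\beta<1$, and has symbol $ib/|\xi_t|$ if $\beta=1$. The second has symbol $|\xi_t|^{-\alpha}$. Applying $\sigma$ gives
\[
\partial_t\sigma(S)=|\xi_t|^{-\alpha}\quad(\beta<1),\qquad
\partial_t\sigma(S)=\frac{ib\,\sigma(S)+1}{|\xi_t|}\quad(\beta=1).
\]
The solutions are $\rho_t$ and $\rho_t(e^{i\varphi_t}-1)/(i\varphi_t)$ respectively.

The Jacobi field $J(t)=t\,d\exp_e(tu_0)\symp\chi$ satisfies $C_\gamma J=-L_\gamma\phi$, and $\curl\symp\chi=-\Lambda^2\chi$. Therefore
\[
tE(tu_0)=\big(\Lambda^{s-1}L_{\gamma(t)}\Lambda^{-s-1}\big)S(t),
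\]
which proves the formula for smooth $u_0$.

For general $u_0$, choose smooth $u_0^n\to u_0$ in $H^s$. By Proposition \ref{smooth}, the corresponding geodesics exist on $[0,t]$ for large $n$ and converge uniformly in $H^s\subset C^1$. Moreover $E(tu_0^n)\to E(tu_0)$ in norm. If $\beta=1$, then also $\theta^n_0\to\theta_0$ in $C^1$. Hence the right side of the asserted formula converges uniformly on $S^*M$. Since $\A$ is closed and $\sigma$ is continuous, the formula passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\beta<1$, the symbol is positive.

Let $\beta=1$, and write $\xi=\mu(v,\cdot)$ with $|v|=1$. Then $b=d\theta_0(v)$. Since $\gamma$ preserves $\mu$, we also have $|\xi_\tau|=|D\gamma(\tau)v|$. Thus $\max\varphi_t=\Theta(t)$. The function $\varphi_t$ is odd in $\xi$ and $S^*M$ is connected, so its range is $[-\Theta(t),\Theta(t)]$. The symbol vanishes exactly where $\varphi_t\in2\pi\mathbb Z\setminus\{0\}$. It therefore has a zero if and only if $\Theta(t)\ge2\pi$. This proves (3), and the Fredholm property in (1) and (2).

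Finally, $\Theta$ is nondecreasing. In cases (1) and (2) it follows that $E(\tau u_0)$, $0\le\tau\le t$, is a continuous path of Fredholm operators starting at the identity. Hence the index is $0$.
\end{proof}

\subsection{The Breakdown of Fredholmness}
In this subsection $\beta=1$. Let $[0,T^*)$ be the maximal interval of existence, and put
\[
T_F=\sup\{t<T^*:\Theta(t)<2\pi\}.
\]
By Theorem \ref{main}, the differential $d\exp_e(tu_0)$ is Fredholm for $t<T_F$, while every point $\gamma(t)$ with $T_F\le t<T^*$ is epiconjugate to the identity. Since $d\theta_0(v)=d\theta(\tau)(D\gamma(\tau)v)$, we have
\begin{equation}\label{bkm}
\Theta(t)\le\int_0^t\norm{\nabla\theta(\tau)}_{L^\infty}\,d\tau .
\end{equation}
So Fredholmness persists as long as the Beale--Kato--Majda type integral of \cite{CMT} is less than $2\pi$. The next theorem goes in the opposite direction.

\begin{theorem}\label{breakdown}
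Let $\beta=1$ and $u_0\ne0$.
\begin{enumerate}
\item If $s>3$ and $\sup_{t<T^*}\norm{u(t)}_{H^s}<\infty$, then $T_F<T^*=\infty$.
\item Let $\iota$ be an orientation-reversing isometric involution of $M$ which fixes a circle $\Gamma$ pointwise. Suppose that $\theta_0\circ\iota=-\theta_0$ and that $\nabla\theta_0\ne0$ on $\Gamma$. Then
\[
T_F\le\frac{2\pi}{\operatorname{length}(\Gamma)}\int_\Gamma\frac{d\ell}{|\nabla\theta_0|}.
\]
\end{enumerate}
\end{theorem}

The proof follows a single particle. Fix $x$ with $\nabla\theta_0(x)\neq0$, and set
\[
e_1=\symp\theta_0(x),\qquad e_2=\frac{\nabla\theta_0(x)}{|\nabla\theta_0(x)|^2},\qquad g(t)=|\nabla\theta(t,\gamma(t,x))|.
\]
Then $D\gamma\,e_1=(\symp\theta)\circ\gamma$ has length $g$. Choose $m(t)\in\R$ so that $n=D\gamma(e_2+me_1)$ is orthogonal to $D\gamma\,e_1$. Preservation of area gives $|n|=1/g$. With $z=m+ig^{-2}$, we obtain $|D\gamma(e_2+ce_1)|=g\,|z-c|$ for all real $c$. Since $d\theta_0(e_2+ce_1)=1$,
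\begin{equation}\label{particle}
\Theta(t)\ge\int_0^t\frac{d\tau}{g\,|z-c|}\qquad\text{for all }c\in\R.
\end{equation}
Let $\Def u$ denote the symmetric part of $\nabla u$.

\begin{lemma}\label{strain}
Suppose that $|\Def u|\le K|\nabla\theta|$ along the path $\gamma(t,x)$, $0\le t<T^*$, and that $\int_0^{T^*}g\,dt=\infty$. Then $\Theta(t)\to\infty$ as $t\to T^*$.
\end{lemma}

\begin{proof}
We have $|\dot g|\le|\Def u|\,g$. Differentiating the orthogonality relation gives $g^2\dot m=-2\Def u(n,D\gamma\,e_1)$. Hence $|\dot z|\le4|\Def u|\,g^{-2}\le4K/g$.

Suppose that $\Theta$ is bounded. By \eqref{particle}, the curve $\log(z-c)$ then has finite length for every real $c$. Taking $c=0$ shows that $z$ has a finite limit $z_*$. This limit cannot be real, as one sees by taking $c=z_*$. Therefore $\operatorname{Im}z/|z|$ is bounded below. But
\[
\frac1{g|z|}=g\,\frac{\operatorname{Im}z}{|z|},
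\]
so \eqref{particle} with $c=0$ contradicts $\int g\,dt=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{breakdown}]
(1) The map $\exp_e$ is defined on a ball, so right invariance and the $H^s$ bound give $T^*=\infty$. Since $s>3$, there is a constant $B$ with $|\nabla u|+|\nabla^2\theta|\le B$ at all times.

By Sard's theorem, $\theta_0$ has a nonempty regular level set. Let $\Gamma$ be one of its components. It is a periodic orbit of $\symp\theta_0$, with some period $p$. Then $\Gamma_t=\gamma(t)(\Gamma)$ is an orbit of $\symp\theta(t)$ with the same period. Along this orbit, $\log|\nabla\theta(t)|$ changes at rate at most $B$. Hence
\[
\min_{\Gamma_t}|\nabla\theta(t)|\ge e^{-Bp}\,\frac{\operatorname{length}(\Gamma_t)}{p}.
\]
These lengths are bounded below. Indeed, a very short simple closed curve bounds a disc of very small area, whereas the areas of the components of $M\setminus\Gamma_t$ do not depend on $t$. So $g$ is bounded below for any $x\in\Gamma$, and Lemma \ref{strain} applies.

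(2) The function $-\theta\circ\iota$ is also a solution, with flow $\iota\circ\gamma\circ\iota$. By uniqueness, $\gamma(t)$ commutes with $\iota$. It follows that $\gamma(t)$ preserves $\Gamma$, and that $D\gamma$ preserves the tangent and normal directions to $\Gamma$. Thus $m=0$ for every $x\in\Gamma$, and \eqref{particle} gives $\Theta(t)\ge\int_0^tg\,d\tau$. Moreover, $g/|\nabla\theta_0|$ is the stretching factor of $\gamma(\tau)$ along $\Gamma$. Integrating against $d\ell/|\nabla\theta_0|$ yields
\[
\Theta(t)\int_\Gamma\frac{d\ell}{|\nabla\theta_0|}\ge t\,\operatorname{length}(\Gamma).\qedhere
\]
\end{proof}

\begin{corollary}
On every closed oriented surface and for every $s>2$, the exponential map of \eqref{gsqg} is a non-linear Fredholm map if and only if $\beta<1$.
\end{corollary}

\begin{proof}
A nonconstant eigenfunction of $\Delta$ is a smooth steady solution. Apply Theorem \ref{breakdown}(1) to it, and note that $\Theta$ does not depend on $s$.
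\end{proof}

\subsection{Conjugate Points near the Critical Exponent}
Fix a smooth $u_0=\symp\psi_0\ne0$ whose SQG geodesic $\gamma$ exists on $[0,T]$, and put $\kappa=\Theta(T)/2\pi$. Let $\gamma_\beta$ be the geodesic with parameter $\beta$ and the same initial velocity. Let $N_\beta$ be the Morse index of \eqref{index} along $\gamma_\beta|_{[0,T]}$. For $\beta<1$, the Morse index theorem of \cite{MP}, in the form used in \cite{BHMP}, identifies $N_\beta$ with the number of conjugate points in $(0,T)$, counted with multiplicity.

\begin{theorem}\label{counting}
The geodesic $\gamma_\beta$ exists on $[0,T]$ for $\beta$ close to $1$, and
\[
\lim_{\beta\uparrow1}\,(1+N_\beta)^{1-\beta}=\max\{1,\kappa^2\}.
\]
If $\kappa<1$, then $N_\beta$ is bounded on some interval $[\beta_0,1]$. If $\kappa>1$, then $N_1=\infty$.
\end{theorem}

We first compare the two terms of the SQG index form. With $\gamma$ and $X$ referring to $\beta=1$, set
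\[
P_r(\phi)=\int_0^T\norm{\dot\phi\circ\gamma^{-1}}_r^2\,dt,\qquad P=P_{1/2},\qquad Q(\phi)=\operatorname{Re}\int_0^T\ip{X\phi,\dot\phi}\,dt .
\]
All fields $\phi$ below vanish at $t=0$ and $t=T$.

\begin{lemma}\label{PQ}
\begin{enumerate}
\item If $\kappa'>\kappa$, there is $\lambda_0\ge1$ such that $Q(\phi)\le\kappa'P(\phi)$ whenever $\Pi_{\lambda_0}\phi=0$.
\item If $0<\kappa'<\kappa$, there is $c>0$ with the following property. For all large $\lambda$, there is a space of dimension at least $c\lambda^2$ on which $\Pi_\lambda\phi=\phi$ and $Q(\phi)\ge\kappa'P(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f=\Lambda^{1/2}\phi$, $\mathcal A(t)=\Lambda^{-1/2}A_{\gamma(t)}\Lambda^{-1/2}$ and $\mathcal X=\Lambda^{-1/2}X\Lambda^{-1/2}$. Then
\[
P=\int_0^T\ip{\mathcal A\dot f,\dot f}\,dt,\qquad Q=\operatorname{Re}\int_0^T\ip{\mathcal Xf,\dot f}\,dt .
\]
The operator $\mathcal A$ is positive and invertible, with symbol $a=|\xi_t|$. The operator $\mathcal X$ is skew-adjoint, with symbol $ib$. Note that $\dot\varphi_t=b/a$.

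(1) Choose $\nu$ with $\kappa<1/\nu<\kappa'$. Since $|\varphi_t-\varphi_T/2|\le\pi\kappa$, the function
\[
w=-\frac{\nu b}2\tan\Big(\frac\nu2\big(\varphi_t-\tfrac12\varphi_T\big)\Big)
\]
is smooth on $[0,T]\times S^*M$. It solves the Riccati equation
\[
\dot w+\frac{w^2+\nu^2b^2/4}{a}=0 .
\]
Let $W(t)\in\A$ be a smooth family of self-adjoint operators with symbol $w$, and put $Z=W+\frac\nu2\mathcal X$. Expanding the inequality $\ip{\mathcal A^{-1}(\mathcal A\dot f-Zf),\mathcal A\dot f-Zf}\ge0$ and integrating by parts in $t$ gives
\[
P-\nu Q\ge-\int_0^T\ip{\mathcal Kf,f}\,dt,\qquad\mathcal K=\dot W+Z^*\mathcal A^{-1}Z .
\]
The Riccati equation says that $\sigma(\mathcal K)=0$. So $\mathcal K(t)$ is a continuous family of compact operators, and $\sup_t\norm{\mathcal K(t)(1-\Pi_\lambda)}\to0$ as $\lambda\to\infty$. Since $\int\norm f_0^2\,dt\le CP$ by the Poincar\'e inequality in $t$, the claim follows.

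(2) Choose a point of $S^*M$ at which $\varphi_T=2\pi\kappa$. There $b>0$. Evaluating $\varphi_t$ at this point, define $f_0(t)=e^{i\varphi_t/\kappa}-1$. This function vanishes at $0$ and $T$, and at the chosen point
\[
\int_0^Tf_0\,\overline{\dot f_0}\,dt=-2\pi i,\qquad\int_0^T|\dot f_0|^2a\,dt=\frac{2\pi b}\kappa .
\]
For $f=f_0(t)h$ with $h\in L_0^2$, we get $Q-\kappa'P=\ip{Bh,h}$, where
\[
B=-2\pi i\mathcal X-\kappa'\int_0^T|\dot f_0|^2\mathcal A\,dt .
\]
This is a self-adjoint classical operator of order zero. Its symbol at the chosen point is $2\pi b(1-\kappa'/\kappa)>0$. The Szeg\H{o} theorem of Section \ref{zero} now supplies the required space of functions $h$.
\end{proof}

Let $K\geq1$ bound the Lipschitz constants of $\gamma(t)^{\pm1}$ on $[0,T]$. From now on $\frac12\le\beta\le1$ and $r=1-\beta/2$. The next lemma compares $P_r$ with $P$, and shows that a frequency cutoff can be chosen which barely increases $P_r$.

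\begin{lemma}\label{frequency}
\begin{enumerate}
\item If $\Pi_\lambda\phi=\phi$, then $P_r(\phi)\le(K^3\lambda)^{1-\beta}P(\phi)$.
\item If $\Pi_\lambda\phi=0$, then $P_r(\phi)\ge(\lambda/K)^{1-\beta}P(\phi)$.
\item For each $\varepsilon>0$ there is $D$, independent of $\beta$, such that for every $\lambda>0$ and every $\phi$, some $\lambda'\in[\lambda,D\lambda]$ satisfies $P_r(\phi-\Pi_{\lambda'}\phi)\le(1+\varepsilon)P_r(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\dot\phi\circ\gamma^{-1}$. By \eqref{lip}, we have $\norm h_1^2\le K^3\lambda\norm h_{1/2}^2$ in case (1), and $\norm h_0^2\le(K/\lambda)\norm h_{1/2}^2$ in case (2). These two statements then follow from the interpolation inequalities
\[
\norm h_r\le\norm h_{1/2}^{\beta}\norm h_1^{1-\beta},\qquad\norm h_{1/2}^{2-\beta}\le\norm h_r\norm h_0^{1-\beta}.
\]

For (3), let $Y=\int_0^T\norm{\dot\phi}_r^2\,dt$, so that $Y\le K^2P_r(\phi)$. Given $\ell>1$ and an integer $n$, one of the frequency bands $(\lambda\ell^{j-1},\lambda\ell^j]$, $1\le j\le n$, carries at most $Y/n$ of this integral. Write $\phi=\phi_-+\phi_0+\phi_+$ for the parts below, in and above that band. Then $P_r(\phi_0)\le K^2Y/n$. The $P_r$ inner product of $\phi_-$ and $\phi_+$ is bounded by
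\[
\int_0^T\norm{\dot\phi_-\circ\gamma^{-1}}_{r+1/4}\,\norm{\dot\phi_+\circ\gamma^{-1}}_{r-1/4}\,dt\le K^2\ell^{-1/4}Y .
\]
Consequently
\[
P_r(\phi_+)\le P_r(\phi-\phi_0)+2K^2\ell^{-1/4}Y\le\big[(1+K^2n^{-1/2})^2+2K^4\ell^{-1/4}\big]P_r(\phi).
\]
Take $\ell$ and $n$ large, and put $\lambda'=\lambda\ell^j$ and $D=\ell^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counting}]
The curve $\gamma_\beta$ solves \eqref{ode} with $\theta_0=\Lambda^{2-\beta}\psi_0$. By Lemma \ref{powers}, these vector fields are locally Lipschitz uniformly in $\beta$. They converge pointwise as $\beta\to1$, because
\[
\Lambda^\beta R_\eta^{-1}\Lambda^{2-\beta}\psi_0\to\Lambda R_\eta^{-1}\Lambda\psi_0\quad\text{in }H^{s-1}
\]
for each $\eta\in\Dex^s$. By Gronwall's inequality, $\gamma_\beta$ exists on $[0,T]$ for $\beta$ near $1$, and $\gamma_\beta\to\gamma$ uniformly in $H^s\subset C^1$.

Apply \eqref{lip} to $\gamma\circ\gamma_\beta^{-1}$ and its inverse, whose Lipschitz constants tend to $1$. The vector fields $\symp\Lambda^{2-\beta}\psi_0$ converge in $C^\infty$, and hence as operators $H^{1/2}\to H^{-1/2}$. Together these facts give
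\begin{equation}\label{compare}
|I_\beta-(P_r-Q)|\le\varepsilon_\beta P_r,\qquad\varepsilon_\beta\to0\ \text{ as }\beta\to1 .
\end{equation}

For the lower bound, suppose $1<\kappa''<\kappa'<\kappa$ and take $\lambda=(\kappa'')^{1/(1-\beta)}$. On the space provided by Lemma \ref{PQ}(2), Lemma \ref{frequency}(1) gives
\[
I_\beta\le\big[(1+\varepsilon_\beta)K^{3(1-\beta)}\kappa''-\kappa'\big]P .
\]
The bracket is negative for $\beta$ near $1$. Hence $N_\beta\ge c\,(\kappa'')^{2/(1-\beta)}$. For $\beta=1$, the form $I_1=P-Q$ is negative definite on these spaces for every large $\lambda$, so $N_1=\infty$.

For the upper bound, suppose $\kappa<\kappa'<\kappa''$. With $\lambda_0$ as in Lemma \ref{PQ}(1), take
\[
\lambda=\max\{\lambda_0,(\kappa'')^{1/(1-\beta)}\}.
\]
If $\kappa''<1$, this is just $\lambda_0$, and we allow $\beta=1$ as well. In all cases $\lambda^{1-\beta}\ge\kappa''$. Fix $\varepsilon>0$ with $(1+\varepsilon)\kappa'<\kappa''$, and let $D$ be as in Lemma \ref{frequency}(3).

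Consider those $\phi$ for which the first $k$ Fourier sine coefficients of $t\mapsto\Pi_{D\lambda}\phi(t)$ vanish. They form a subspace of codimension $k\rank\Pi_{D\lambda}$. For such a $\phi$, choose $\lambda'$ by Lemma \ref{frequency}(3), and write $\phi_1=\Pi_{\lambda'}\phi$ and $\phi_2=\phi-\phi_1$. The first $k$ sine coefficients of $\phi_1$ also vanish, so
\[
\int_0^T\norm{\phi_1}_{1/2}^2\,dt\le\Big(\frac T{\pi k}\Big)^2\int_0^T\norm{\dot\phi}_{1/2}^2\,dt .
\]
Integrating by parts and using the boundedness of $X:H^{1/2}\to H^{-1/2}$, we find
\[
Q(\phi)-Q(\phi_2)=\operatorname{Re}\int_0^T\ip{X\phi_1,\dot\phi_1+2\dot\phi_2}\,dt\le\frac Ck\,P_r(\phi),
\]
with $C$ independent of $\beta$, $\lambda$ and $k$. By Lemma \ref{PQ}(1) and Lemma \ref{frequency}(2),(3),
\[
Q(\phi_2)\le\kappa'P(\phi_2)\le\frac{(1+\varepsilon)\kappa'}{\kappa''}\,K^{1-\beta}P_r(\phi).
\]
Fix $k$ so large that $(1+\varepsilon)\kappa'/\kappa''+C/k<1$. Then \eqref{compare} shows that $I_\beta\ge0$ on our subspace for all $\beta$ near $1$. By Weyl's law,
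\[
N_\beta\le k\rank\Pi_{D\lambda}\le C'\max\{\lambda_0^2,(\kappa'')^{2/(1-\beta)}\}.
\]
If $\kappa<1$, we may choose $\kappa''<1$, and $N_\beta$ is bounded. Letting $\kappa''\to\kappa$ in the upper and lower bounds gives the limit.
\end{proof}

We end by comparing these results with the example of \cite{Wash,BHMP}.

\begin{example}
Let $M$ be the unit sphere, and let $\psi_0$ be the height function. The geodesic is a rigid rotation. For $\beta=1$ we have $\theta_0=\sqrt2\,\psi_0$ and $|D\gamma\,v|=|v|$, so
\[
\Theta(t)=\sqrt2\,t,\qquad T_F=\sqrt2\,\pi .
\]
This is exactly the time at which Washabaugh found conjugate points accumulating. Equality holds here in \eqref{bkm} and in Theorem \ref{breakdown}(2), so both are sharp. By Theorem \ref{counting}, $N_\beta$ stays bounded as $\beta\to1$ when $T<\sqrt2\,\pi$, whereas $N_\beta^{1-\beta}\to T^2/(2\pi^2)$ when $T>\sqrt2\,\pi$.
\end{example}

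Theorem \ref{main} reduces the Fredholm property to a question about the dynamics of SQG, and part of that question remains open. We do not know whether $T_F<T^*$ for every nonzero solution. A counterexample with $s>3$ would have to be unbounded in $H^s$, by Theorem \ref{breakdown}. It would also have to violate the hypotheses of Lemma \ref{strain} along every particle path on which $\nabla\theta\neq0$. In particular, it would be interesting to know whether a singularity can form while the exponential map is still Fredholm.

\begin{thebibliography}{99}

\bibitem{Arnold} V. I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier \textbf{16} (1966).

\bibitem{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators. I}, Ann. of Math. \textbf{87} (1968).

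\bibitem{BBHM} M. Bauer, M. Bruveris, P. Harms and P. W. Michor, \emph{Smooth perturbations of the functional calculus and applications to Riemannian geometry on spaces of metrics}, Comm. Math. Phys. \textbf{389} (2022); arXiv:1810.03169.

\bibitem{BHMP} M. Bauer, P. Heslin, G. Misio{\l}ek and S. C. Preston, \emph{Geometric analysis of the generalized surface quasi-geostrophic equations}, arXiv:2312.04697.

\bibitem{BKP} M. Bauer, B. Kolev and S. C. Preston, \emph{Geometric investigations of a vorticity model equation}, J. Differential Equations \textbf{260} (2016); arXiv:1504.08029.

\bibitem{BHLM} J. Benn, P. Heslin, L. Lichtenfelz and G. Misio{\l}ek, \emph{Singular sets of Riemannian exponential maps in hydrodynamics}, arXiv:2509.03454.

\bibitem{CCW} D. Chae, P. Constantin and J. Wu, \emph{Inviscid models generalizing the two-dimensional Euler and the surface quasi-geostrophic equations}, Arch. Ration. Mech. Anal. \textbf{202} (2011).

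\bibitem{CMT} P. Constantin, A. Majda and E. Tabak, \emph{Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar}, Nonlinearity \textbf{7} (1994).

\bibitem{EM} D. Ebin and J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970).

\bibitem{EMP} D. Ebin, G. Misio{\l}ek and S. C. Preston, \emph{Singularities of the exponential map on the volume-preserving diffeomorphism group}, Geom. Funct. Anal. \textbf{16} (2006).

\bibitem{Gui} V. Guillemin, \emph{Some classical theorems in spectral theory revisited}, Seminar on Singularities of Solutions of Linear Partial Differential Equations, Ann. of Math. Stud. \textbf{91}, Princeton, 1979.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.

\bibitem{KMS} B. Khesin, G. Misio{\l}ek and A. Shnirelman, \emph{Geometric hydrodynamics in open problems}, arXiv:2205.01143.

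\bibitem{Li} S. Li, \emph{On analysis of the exponential map of volume-preserving diffeomorphism group on closed orientable surfaces through the vorticity}, arXiv:2204.09497.

\bibitem{MP} G. Misio{\l}ek and S. C. Preston, \emph{Fredholm properties of Riemannian exponential maps on diffeomorphism groups}, Invent. Math. \textbf{179} (2010).

\bibitem{MV} G. Misio{\l}ek and X.-T. Vu, \emph{On continuity properties of solution maps of the generalized SQG family}, 2023.

\bibitem{MVY} G. Misio{\l}ek, X.-T. Vu and T. Yoneda, \emph{Regularity of solution maps of the generalized surface quasi-geostrophic equations}, arXiv:2603.12944.

\bibitem{P06} S. C. Preston, \emph{On the volumorphism group, the first conjugate point is always the hardest}, Comm. Math. Phys. \textbf{267} (2006).

\bibitem{P08} S. C. Preston, \emph{The WKB method for conjugate points in the volumorphism group}, Indiana Univ. Math. J. \textbf{57} (2008); arXiv:0710.3870.

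\bibitem{RS} T. Ratiu and R. Schmid, \emph{The differentiable structure of three remarkable diffeomorphism groups}, Math. Z. \textbf{177} (1981).

\bibitem{Seeley65} R. T. Seeley, \emph{Integro-differential operators on vector bundles}, Trans. Amer. Math. Soc. \textbf{117} (1965).

\bibitem{Seeley67} R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10} (1967).

\bibitem{Shn} A. Shnirelman, \emph{Microglobal analysis of the Euler equations}, J. Math. Fluid Mech. \textbf{7} (2005).

\bibitem{Wash} P. Washabaugh, \emph{The SQG equation as a geodesic equation}, Arch. Ration. Mech. Anal. \textbf{222} (2016); arXiv:1509.08034.

\end{thebibliography}

\end{document}
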